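\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\la{\lambda}
\newcommand\Z{\mathbb{Z}}

\title{Powers of Ramanujan sums and\\ Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Shareshian and Sundaram that rectangular power sums, weighted by squares of Ramanujan sums, add up to a Schur positive function. We also decide Schur positivity when the square is replaced by any even power and, with at most finitely many exceptions, by any odd power.
\end{abstract}

\section{Introduction}

A symmetric function is Schur positive if its coefficients on the Schur functions $s_\la$ are nonnegative. This property is usually hard to read from an expansion in the power sums $p_k$. Here we consider a family of such expansions which comes from number theory.

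Let $c_d(r)$ denote the Ramanujan sum, that is the sum of the $r$-th powers of the primitive $d$-th roots of unity. For any positive integers $n$ and $u$ we write
\[R_{n,u}=\sum_{d\mid n}c_d(n/d)^u\,p_d^{n/d},\qquad
T_{n,u}=\sum_{d\mid n}c_d(n/d)^u.\]
For instance we have
\begin{align*}
R_{4,2}=p_1^4+p_2^2,&\qquad R_{6,2}=p_1^6+p_2^3+p_3^2+p_6,\\
R_{8,2}=p_1^8+p_2^4+4p_4^2,&\qquad R_{9,2}=p_1^9+4p_3^3.
\end{align*}

These functions were introduced by Shareshian and Sundaram~\cite{SS}. They proved that $R_{n,1}$ and $\sum_{d\mid n}p_d^{n/d}$ are Schur positive, by writing them as sums of Foulkes characters. The latter are the characters of the symmetric group $S_n$ induced from the subgroup generated by an $n$-cycle~\cite{Fo}. For $u\ge3$ they gave several families where positivity fails.

For $u=2$ they conjectured that $R_{n,2}$ is Schur positive for every $n$~\cite[Conjecture 38]{SS}. They also noticed that their method does not apply, since $R_{8,2}$ and $R_{9,2}$ are not nonnegative combinations of Foulkes characters. To our knowledge this conjecture has remained open. We prove it below.

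In Section 3 we replace the cyclic group by other groups acting freely on $n$ points. This gives an explicit positive decomposition of $R_{n,2}$, unless the exponent of $2$ in $n$ is odd and at least $5$.

In Section 5 we treat every $n$ and every even $u$, and obtain
\[R_{n,u}\ \textrm{is Schur positive}\quad\Longleftrightarrow\quad T_{n,u}\le n.\]
The conjecture is a consequence. More precisely every $s_\la$ of degree $n$ occurs in $R_{n,2}$ with a positive coefficient, except $s_{1^n}$ when $n\equiv2\pmod4$.

For odd $u$ there are cancellations, and other obstructions appear. In Section 6 we show that for $n$ large enough, and for all $u$, it is sufficient to test the partitions
\[(n),\quad(n-1,1),\quad(n-4,4),\quad(n-4,1^4),\quad(n-q,q-1,1),\quad(n-q,2,1^{q-2})\]
and their conjugates, where $q$ runs over the odd primes whose square divides $n$.

Both criteria rest on a $\la$-ring expression for the characters of $S_n$, recalled in Section 4, and on an inequality of Fomin and Lulov~\cite{FL}. The use of this inequality to show that $p_1^n$ dominates the other rectangular power sums is due to Swanson~\cite{Sw}, in his study of Foulkes characters. Hou~\cite{H} recently applied it to a different conjecture of Sundaram.

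\section{Ramanujan sums}

Throughout the paper $q$ denotes a prime and $\varphi$ is Euler's function. It is classical that $c_d(r)$ is multiplicative in $d$. For $i\ge1$ the sum $c_{q^i}(r)$ equals $\varphi(q^i)$ if $q^i$ divides $r$, equals $-q^{i-1}$ if $q^{i-1}$ is the exact power of $q$ in $r$, and vanishes otherwise.

Let $n=\prod_q q^{v_q}$ and let $d=\prod_q q^{i_q}$ be a divisor of $n$. We get
\begin{equation}\label{local}
c_d(n/d)=\prod_{q\mid n}\gamma_q(i_q),\qquad
\gamma_q(i)=\begin{cases}
\varphi(q^i)&\textrm{if } 2i\le v_q,\\
-q^{i-1}&\textrm{if } 2i=v_q+1,\\
0&\textrm{if } 2i>v_q+1.
\end{cases}
\end{equation}
In particular $|c_d(n/d)|\le\varphi(d)$, and
\begin{equation}\label{prod}
T_{n,u}=\prod_{q\mid n}\ \sum_{i=0}^{v_q}\gamma_q(i)^u.
\end{equation}

\begin{lem}\label{lemT}
We have $T_{n,2}\le n$, and the inequality is strict for $n\ge3$.
\end{lem}
\begin{proof}
For $k\ge0$ we have
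\[\sum_{i=0}^k\varphi(q^i)^2=1+\frac{q-1}{q+1}\,(q^{2k}-1)\le q^{2k},\]
with equality only if $k=0$. Hence the factor of \eqref{prod} at $q$ is less than $q^{v_q}$ when $v_q=2k$. When $v_q=2k+1$ it is at most $2q^{2k}\le q^{v_q}$, and it equals $q^{v_q}$ only if $q^{v_q}=2$.
\end{proof}

Let $\omega$ be the involution which maps $s_\la$ to $s_{\la'}$, with $\la'$ the conjugate partition. It multiplies $p_d^{n/d}$ by $(-1)^{n-n/d}$. We write
\[S_{n,u}=\sum_{d\mid n}(-1)^{n-n/d}\,c_d(n/d)^u.\]
The sign is negative exactly when $i_2=v_2\ge1$. In that case $\gamma_2(i_2)=0$, unless $v_2=1$. Therefore
\begin{equation}\label{sign}
S_{n,u}=\begin{cases}
T_{n,u}&\textrm{if } n\not\equiv2\pmod4,\\
\big(1-(-1)^u\big)\,T_{n/2,u}&\textrm{if } n\equiv2\pmod4.
\end{cases}
\end{equation}
In the first case we even have $\omega R_{n,u}=R_{n,u}$.

Finally we denote by $D_n$ the set formed of the odd primes $q$ such that $q^2$ divides $n$, together with the number $4$ if $8$ divides $n$. The following properties are read from \eqref{local} and from this definition.
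\begin{itemize}
\item[(D1)] For $\delta\in D_n$ we have $|c_\delta(n/\delta)|=\varphi(\delta)\ge2$. If $\delta$ is odd, $c_\delta(n/\delta)$ is positive.
\item[(D2)] If no element of $D_n$ divides $d$, then $|c_d(n/d)|\le1$.
\item[(D3)] The product of the squares of the elements of $D_n$ divides $2n$.
\end{itemize}

\section{Groups acting freely}

Let $G$ be a finite group whose order divides $n$. It acts freely on a set of $n$ points, made of several copies of $G$. An element $g$ of order $o(g)$ then has $n/o(g)$ cycles of length $o(g)$. Hence
\[Z_G=\sum_{g\in G}p_{o(g)}^{n/o(g)}\]
is $|G|$ times the Frobenius characteristic of the representation of $S_n$ on the cosets of $G$~\cite[Section I.7]{Ma}. Thus $Z_G$ is Schur positive.

With each prime $q$ dividing $n$ we associate at most three $q$-groups, each one carrying a weight. They are listed below, with $1$ the trivial group and $Q_8$ the quaternion group.
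\[\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\textrm{group}&\textrm{weight}\\ \hline
v_q=2k&1&2/(q+1)\\
&\Z/q^k\times\Z/q^k&(q-1)/(q+1)\\ \hline
v_q=2k+1,\ q\textrm{ odd}&1&2/(q+1)\\
&\Z/q^k\times\Z/q^k&q(q-3)/(q^2-1)\\
&\Z/q^{k+1}\times\Z/q^k&1/(q-1)\\ \hline
v_q=1,\ q=2&\Z/2&1\\ \hline
v_q=3,\ q=2&\Z/2&1/3\\
&Q_8&2/3
\end{array}\]
In each of the four cases the weights are nonnegative and their sum is $1$. The order of each group divides $q^{v_q}$.

\begin{theo}\label{groups}
Assume that $v_2$ is even, or equal to $1$ or $3$. Then we have
\[R_{n,2}=\sum_G w(G)\,Z_G.\]
Here $G=\prod_{q\mid n}G_q$ is obtained by choosing one entry $G_q$ of the table for each $q$, and $w(G)$ is the product of the corresponding weights. In particular $R_{n,2}$ is Schur positive.
\end{theo}
\begin{proof}
Let $N_d(G)$ be the number of elements of order $d$ in $G$. For $d=\prod_q q^{i_q}$ we have $N_d(G)=\prod_q N_{q^{i_q}}(G_q)$. By \eqref{local} it is enough to check, for each $q$ and each $i$, that the weighted mean of the numbers $N_{q^i}(G_q)$ equals $\gamma_q(i)^2$. This is clear for $i=0$, and for $2i>v_q+1$.

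We begin with the first two cases. For $1\le i\le k$, both $\Z/q^k\times\Z/q^k$ and $\Z/q^{k+1}\times\Z/q^k$ have $q^{2i}-q^{2i-2}$ elements of order $q^i$. The weight not given to the first entry is $(q-1)/(q+1)$. So the mean is
\[\frac{q-1}{q+1}\,(q^{2i}-q^{2i-2})=\varphi(q^i)^2.\]
In the second case, elements of order $q^{k+1}$ occur only in $\Z/q^{k+1}\times\Z/q^k$, which has $q^{2k}(q-1)$ of them. The mean is $q^{2k}=\gamma_q(k+1)^2$.

In the last two cases each group has exactly one involution, and $\gamma_2(1)^2=1$. Finally $Q_8$ has six elements of order $4$, which gives the mean $4=\gamma_2(2)^2$.
\end{proof}

The theorem applies to every $n<32$. For the two functions mentioned in the introduction it reads
\begin{align*}
R_{8,2}&=\tfrac13\,(p_1^8+p_2^4)+\tfrac23\,(p_1^8+p_2^4+6p_4^2),\\
R_{9,2}&=\tfrac12\,p_1^9+\tfrac12\,(p_1^9+8p_3^3).
\end{align*}

\section{Characters at rectangular classes}

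We use the notations of~\cite{Ma}. The Schur functions are orthonormal for the scalar product $\langle\ ,\ \rangle$. For a partition $\la$ of $n=dm$ we have
\[\chi^\la(d^m)=\langle p_d^m,s_\la\rangle,\qquad f^\la=\langle p_1^n,s_\la\rangle,\]
and $f^\la$ is the number of standard tableaux of shape $\la$. We call $n-\max(\la_1,\la'_1)$ the \textit{depth} of $\la$.

We write $\la=(n-r,\nu)$, where $\nu$ is a partition of $r$. We set $\epsilon_\la=(-1)^r$ if $\nu=(1^r)$, and $\epsilon_\la=0$ otherwise. The first assertion below is a case of the classical formula for character polynomials~\cite[Section I.7, Example 14]{Ma}.

\begin{lem}\label{lemchar}
(i) We have $\chi^\la(d^m)=\epsilon_\la+\theta_d(\la)$, with
\[\theta_d(\la)=\sum_{1\le j\le r/d}(-1)^{r-jd}\binom{m}{j}\,\langle p_d^{\,j}\,e_{r-jd},s_\nu\rangle.\]
(ii) We have
\[|\theta_d(\la)|\le f^\nu\sum_{1\le j\le r/d}\binom mj.\]
(iii) For $r=d$ we have $\theta_d(\la)=(-1)^bm$ if $\nu$ is a hook $(d-b,1^b)$, and $\theta_d(\la)=0$ otherwise.
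\end{lem}
\begin{proof}
In $\la$-ring notation, let $F\mapsto F[1+X]$ be the ring homomorphism defined by $p_k[1+X]=1+p_k$. It is adjoint to the multiplication by $\sum_{k\ge0}h_k$. The expansion of the Jacobi--Trudi determinant along its first row is
\[s_\la=\sum_{k\ge0}(-1)^k\,h_{n-r+k}\,s_{\nu/(1^k)}.\]
Hence for any $F$ homogeneous of degree $n$ we get
\[\langle F,s_\la\rangle=\Big\langle F[1+X]\,\sum_{k\ge0}(-1)^ke_k\,,\ s_\nu\Big\rangle.\]
Taking $F=p_d^m$ and expanding $(1+p_d)^m$, we obtain (i).

Now $e_k$ is a convex combination of functions $\pm p_\rho$, and any value of the character $\chi^\nu$ has modulus at most $f^\nu$. This proves (ii). Assertion (iii) follows from the expansion $p_d=\sum_b(-1)^bs_{(d-b,1^b)}$.
\end{proof}

Let us consider any function $F=\sum_{d\mid n}a_d\,p_d^{n/d}$ with $a_1=1$. We write $t=\sum_{d\mid n} a_d$, and $a_d=0$ if $d$ does not divide $n$. Lemma~\ref{lemchar} gives
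\begin{equation}\label{coef}
\langle F,s_\la\rangle=f^\la+(t-1)\,\epsilon_\la+\sum_{\begin{subarray}{c}d\mid n\\2\le d\le r\end{subarray}}a_d\,\theta_d(\la).
\end{equation}
Thus the numbers $a_d$ with $d>r$ contribute only through the sum $t$. For $r\le2$ we get
\begin{equation}\label{small}
\begin{split}
\langle F,s_{(n)}\rangle=t,\qquad&\langle F,s_{(n-2,2)}\rangle=\tfrac12\,n(n-3+a_2),\\
\langle F,s_{(n-1,1)}\rangle=n-t,\qquad&\langle F,s_{(n-2,1,1)}\rangle=\tfrac12\,n(n-3-a_2)+t,
\end{split}
\end{equation}
whenever the indices are partitions.

\begin{lem}\label{lemdim}
(i) For $\la=(n-r,\nu)$ with $r\le n/2$ we have
\[\frac{n-2r+1}{n-r+1}\binom nr f^\nu\le f^\la\le\binom nr f^\nu.\]
(ii) If $\la$ has depth $r$, we have $f^\la\ge2^{r/2}$.
\end{lem}
\begin{proof}
A standard tableau of shape $\la$ is determined by the set of its entries outside the first row, and by their relative order. This gives the upper bound in (i). Conversely, take a standard tableau of shape $(n-r,r)$, and rearrange its second row in the shape $\nu$ according to any standard tableau of that shape. The $j$-th entry of the second row does not decrease, so the result is standard. Hence $f^\la\ge f^{(n-r,r)}f^\nu$, which is the lower bound.

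For (ii), let $N$ be the maximum of $i+j-1$ over the cells $(i,j)$ of $\la$. We fill the $N$ antidiagonals of $\la$ one after the other, each in an arbitrary order. Since $k!\ge2^{k-1}$, we get $f^\la\ge2^{n-N}$. If the maximum is reached in the first row or column, then $n-N=r$. Otherwise it is reached at a cell with $i,j\ge2$ and $ij\le n$. Then $N\le n/2+1$ and $r\le n-2$, so that $n-N\ge r/2$.
\end{proof}

We shall need two known results. The first one is the inequality of Fomin and Lulov~\cite{FL}, valid for any partition $\la$ of $n=dm$,
\[|\chi^\la(d^m)|\le m!\,d^m\,\Big(\frac{f^\la}{n!}\Big)^{1/d}.\]
By Stirling's estimates $m!\le\sqrt{2\pi m}\,(m/e)^m e^{1/(12m)}$ and $n!\ge\sqrt{2\pi n}\,(n/e)^n$, it implies
\begin{equation}\label{FL}
\frac{|\chi^\la(d^m)|}{f^\la}\le\frac{e^{d/(12n)}}{\sqrt d}\ g^{1/d-1},\qquad\textrm{with}\quad g=\frac{f^\la}{\sqrt{2\pi n}}.
\end{equation}
The second one is due to Rasala~\cite{R}. For $n\ge15$, any partition of $n$ with depth at least $3$ satisfies
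\begin{equation}\label{rasala}
f^\la\ge\tfrac16\,n(n-1)(n-5).
\end{equation}

\begin{lem}\label{lemratio}
Let $n\ge15$, and let $\la$ have depth at least $3$. For any divisor $d\ge2$ of $n$ we have
\[\frac{|\chi^\la(d^{n/d})|}{f^\la}\le
\begin{cases}0.12&\textrm{if } d=2,\\ 0.82/n&\textrm{if } d\ge3.\end{cases}\]
\end{lem}
\begin{proof}
Since $(n-1)(n-5)/n$ is increasing, \eqref{rasala} gives
\[g\ge\frac{140}{90\sqrt{2\pi}}\,n^{3/2}\ge0.62\,n^{3/2}\ge36.\]
For $d=2$ the right-hand side of \eqref{FL} is at most $0.72\,g^{-1/2}\le0.12$. The function $e^{d/(12n)}/\sqrt d$ decreases for $3\le d\le n$, and its value at $d=3$ is less than $0.59$. Hence for $d\ge3$ the right-hand side is at most $0.59\,g^{-2/3}\le0.82/n$.
\end{proof}

\section{Even exponents}

\begin{theo}\label{even}
Let $n\ge1$, and let $u\ge2$ be even. Then $R_{n,u}$ is Schur positive if and only if $T_{n,u}\le n$.
\end{theo}
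\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ the condition is necessary, because by \eqref{small} the coefficient of $s_{(n-1,1)}$ is $n-T_{n,u}$. Conversely let us assume $T_{n,u}\le n$.

Suppose first $n\le14$. If $n$ is different from $8$ and $9$, the set $D_n$ is empty, and (D2) gives $R_{n,u}=R_{n,2}$. For $n=8$ and $n=9$ we have $T_{8,u}=2+2^u$ and $T_{9,u}=1+2^u$, so the assumption forces $u=2$. In all cases Theorem~\ref{groups} applies.

Suppose now $n\ge15$. The numbers $a_d=c_d(n/d)^u$ are nonnegative, their sum is at most $n$, and $a_2\le1$. If $\la$ has depth at least $3$, Lemma~\ref{lemratio} yields
\[\langle R_{n,u},s_\la\rangle\ge(1-0.12-0.82)\,f^\la>0.\]
For the partitions of depth at most $2$, we apply \eqref{small} to $R_{n,u}$ and to $\omega R_{n,u}$. Then $t$ is respectively $T_{n,u}$ and $S_{n,u}$. By \eqref{sign} the latter is either $T_{n,u}$ or $0$, hence $0\le t\le n$ in both cases. So the coefficients are nonnegative for depths $0$ and $1$, and they are at least $n(n-4)/2$ for depth $2$.
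\end{proof}

We can now establish the conjecture of Shareshian and Sundaram, in a stronger form.

\begin{theo}\label{conj}
For any $n\ge1$ the function $R_{n,2}$ is Schur positive. Its coefficient on $s_\la$, with $\la$ a partition of $n$, vanishes if and only if $\la=(1^n)$ and $n\equiv2\pmod4$.
\end{theo}
\begin{proof}
Schur positivity follows from Lemma~\ref{lemT} and Theorem~\ref{even}.

For $n\ge15$ the previous proof shows that all coefficients of depth at least $2$ are positive. Those of $(n)$, $(n-1,1)$, $(2,1^{n-2})$ and $(1^n)$ are respectively
\[T_{n,2},\qquad n-T_{n,2},\qquad n-S_{n,2},\qquad S_{n,2}.\]
By Lemma~\ref{lemT} and \eqref{sign}, the first three are positive, and the last one vanishes exactly when $n\equiv2\pmod4$.

For $n\le14$ we use Theorem~\ref{groups}. If $v_2$ is even, the trivial group has a positive weight, and $Z_1=p_1^n$ contains every $s_\la$. If $v_2$ is odd, the group $\Z/2$ has a positive weight, and $Z_{\Z/2}=p_1^n+p_2^{n/2}$. This function contains $s_\la$, unless an involution without fixed points acts as $-1$ in the representation indexed by $\la$. Here $n$ is one of $2,6,8,10,14$. For $n\ge5$ the center of $S_n$ is trivial, and its irreducible representations of dimension greater than $1$ are faithful. So only $\la=(1^n)$ may be missing, and its coefficient is given by \eqref{sign}.
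\end{proof}

For larger exponents, Theorem~\ref{even} shows that positivity is not inherited by the prime power factors of $n$. For instance $R_{9,4}$ is not Schur positive, since $T_{9,4}=17$. But $T_{36,4}=34$, so that
\[R_{36,4}=p_1^{36}+p_2^{18}+16\,p_3^{12}+16\,p_6^6\]
is Schur positive.

\section{Arbitrary exponents}

When $u$ is odd and some prime divides $n$ exactly once, \eqref{prod} gives $T_{n,u}=0$. This sum then says nothing about the size of its terms, and more coefficients must be examined. We call \textit{test partitions} of $n$ the following ones, together with their conjugates:
\begin{itemize}
\item $(n)$ and $(n-1,1)$,
\item $(n-4,4)$ and $(n-4,1^4)$, if $4\in D_n$,
\item $(n-q,q-1,1)$ and $(n-q,2,1^{q-2})$, for each odd $q\in D_n$.
\end{itemize}
Their coefficients are given explicitly by \eqref{coef}, applied to $R_{n,u}$ and $\omega R_{n,u}$.

In this section the symbols $o$ and $O$ refer to $n\to\infty$. They are uniform with respect to all other quantities, including $u$.

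\begin{lem}\label{lemtheta}
Let $\la=(n-r,\nu)$, and let $d$ be a divisor of $n$ with $2\le d\le r\le n^{2/3}$. Then we have
\[\frac{|\theta_d(\la)|}{f^\la}\le(1+o(1))\,\binom{n-1}{d-1}^{-1}\times
\begin{cases}1&\textrm{if } r=d,\\ (d+1)/n&\textrm{if } r>d.\end{cases}\]
\end{lem}
\begin{proof}
Let $m=n/d$ and $J=\lfloor r/d\rfloor$. For $1\le j\le J$ we have $\binom m{j-1}/\binom mj\le r/(n-r)=o(1)$. Hence Lemma~\ref{lemchar} (ii) and Lemma~\ref{lemdim} (i) give
\[\frac{|\theta_d(\la)|}{f^\la}\le(1+o(1))\binom mJ\Big/\binom nr.\]
Writing $y_j=\binom mj/\binom n{jd}$, we have
\[y_1=\binom{n-1}{d-1}^{-1},\qquad\frac{y_{j+1}}{y_j}=\prod_{i=1}^{d-1}\frac{jd+i}{n-jd-i}.\]
For $j<J$ and $n$ large, every factor of this product is less than $1$. If $r=d$, the quotient $\binom mJ/\binom nr$ is $y_1$. If $d<r<2d$, it is at most $m/\binom n{d+1}=y_1(d+1)/(n-d)$. If $r\ge2d$, it is at most $y_J\le y_2\le y_1(d+1)/(n-d-1)$.
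\end{proof}

Accordingly, for any divisor $d$ of $n$ we define
\[w_d=|c_d(n/d)|^u\,\binom{n-1}{d-1}^{-1}.\]
The next lemma shows that these numbers are controlled by those indexed by $D_n$.

\begin{lem}\label{lemw}
The following holds for $n$ large enough and for all $u$. Let $d$ be a divisor of $n$, with $2\le d\le n^{2/3}$ and $d\notin D_n$. If $w_\delta\le2\delta$ for every $\delta\in D_n$ dividing $d$, then $w_d\le n^{-d/50}$.
\end{lem}
\begin{proof}
We have
\[\binom{n-1}{d-1}\ge(n/d)^{d-1}\ge n^{(d-1)/3}.\]
By (D2), this is sufficient if no element of $D_n$ divides $d$.

Otherwise let us write $d=k\delta$, with $\delta\in D_n$ and $k\ge2$. Since $\varphi(d)\le k\varphi(\delta)$ and $\varphi(\delta)\ge2$, we have $\varphi(d)\le\varphi(\delta)^\kappa$ with $\kappa=1+\log_2k$. When $k=2$ and $\delta$ is odd we take $\kappa=1$ instead, because $\varphi(d)=\varphi(\delta)$. In all cases $1\le\kappa\le k$.

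Let $L=\log(n/\delta)$, so that $\frac13\log n\le L\le\log n$. By (D1) and the assumption, we have
\[\log\varphi(\delta)^u\le\log\Big(2\delta\binom{n-1}{\delta-1}\Big)\le(\delta-1)L+O(\delta).\]
Since $|c_d(n/d)|\le\varphi(d)$, this implies
\[\log w_d\le\kappa(\delta-1)L-(d-1)\log(n/d)+O(d).\]

For $k\le20$ we have $\log(n/d)=L-O(1)$, and
\[d-1-\kappa(\delta-1)\ge d/8.\]
Indeed for $k=2$ the left-hand side equals $\delta$ if $\delta$ is odd, and equals $1$ if $\delta=4$. For $k\ge3$ the inequality follows from $\kappa\le7k/8$.

For $k>20$ we have $\log(n/d)\ge L/3$ and $\kappa\le0.26\,k$, hence
\[(d-1)/3-\kappa(\delta-1)\ge d/14.\]
In both cases $\log w_d\le-dL/14+O(d)\le-(d/42)\log n+O(d)$, and the lemma follows.
\end{proof}

\begin{theo}\label{all}
There is an absolute constant $n_0$ with the following property. For any $n\ge n_0$ and any $u\ge1$, the function $R_{n,u}$ is Schur positive if and only if $\langle R_{n,u},s_\la\rangle\ge0$ for every test partition $\la$. Moreover this equivalence fails for at most finitely many pairs $(n,u)$.
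\end{theo}
\begin{proof}
Only sufficiency has to be proved. We assume that $n$ is large, and that the coefficients of the test partitions are nonnegative.

Let $F=\sum_{d\mid n}a_d\,p_d^{n/d}$ be either $R_{n,u}$ or $\omega R_{n,u}$. Its coefficients on the test partitions are nonnegative, so that $0\le t\le n$ by \eqref{small}. We have $|a_d|=|c_d(n/d)|^u$, and $a_q>0$ for any odd $q\in D_n$. It is enough to show that $\langle F,s_\la\rangle\ge0$ for $\la=(n-r,\nu)$ with $\la_1\ge\la'_1$ and $r\ge2$. We proceed in four steps.

\smallskip
\noindent\textit{Step 1.} Let $2\le r\le n^{2/3}$, and suppose that $w_\delta\le2\delta$ for all $\delta\in D_n$ with $\delta<r$. We write \eqref{coef} as
\[\langle F,s_\la\rangle=
\begin{cases}(1+E)\,f^\la+a_r\,\theta_r(\la)&\textrm{if } r\in D_n,\\
(1+E)\,f^\la&\textrm{if } r\notin D_n.\end{cases}\]
By Lemma~\ref{lemdim} (i), the term $(t-1)\epsilon_\la$ contributes $O(1/n)$ to $E$. If $d\le r$ is not in $D_n$, any element of $D_n$ dividing $d$ is less than $r$. So by Lemmas~\ref{lemtheta} and~\ref{lemw}, all such $d$ together contribute $O\big(\sum_{d\ge2}n^{-d/50}\big)=o(1)$. For the remaining terms we apply Lemma~\ref{lemtheta}, and we obtain
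\begin{equation}\label{error}
|E|\le o(1)+(1+o(1))\sum_{\begin{subarray}{c}\delta\in D_n\\ \delta<r\end{subarray}}w_\delta\,\frac{\delta+1}{n}.
\end{equation}
By (D3) the set $D_n$ has $O(\log n)$ elements, and each of them, except possibly the largest, satisfies $\delta^2\le\sqrt{2n}$. Therefore
\begin{equation}\label{nonmax}
\sum_{\begin{subarray}{c}\delta\in D_n\\ \delta<\max D_n\end{subarray}}\delta^2=o(n).
\end{equation}
In particular $E=o(1)$ when $r\in D_n$.

\smallskip
\noindent\textit{Step 2.} We show that for the elements of $D_n$ we have
\begin{equation}\label{bound}
w_4\le1+o(1),\qquad w_q\le(1+o(1))\,(q-1)\quad(q\textrm{ odd}).
\end{equation}
These bounds imply $w_\delta\le2\delta$, and any $\delta\in D_n$ is at most $\sqrt{2n}\le n^{2/3}$. Hence we may argue by induction on $\delta\in D_n$, and apply Step 1 with $r=\delta$.

If $\delta$ is an odd prime $q$, we take $\nu=(q-1,1)$, so that $f^\nu=q-1$. If $\delta=4$, we take $\nu=(4)$ when $a_4<0$ and $\nu=(1^4)$ when $a_4>0$, so that $f^\nu=1$. In all cases $\la=(n-\delta,\nu)$ is a test partition, and Lemma~\ref{lemchar} (iii) gives
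\[a_\delta\,\theta_\delta(\la)=-|a_\delta|\,\frac n\delta=-w_\delta\binom n\delta.\]
The coefficient of $s_\la$ being nonnegative, we get
\[w_\delta\binom n\delta\le(1+o(1))\,f^\la\le(1+o(1))\binom n\delta f^\nu.\]
This proves \eqref{bound}. Step 1 now applies to every $r$ with $2\le r\le n^{2/3}$.

\smallskip
\noindent\textit{Step 3.} Let $2\le r\le n^{2/3}$. Suppose first that $r\notin D_n$. By \eqref{error} and \eqref{bound} we have
\[|E|\le o(1)+(1+o(1))\sum_{\begin{subarray}{c}q\in D_n\\ q\ \mathrm{odd}\end{subarray}}\frac{q^2}{n}.\]
If $n$ is not the square of a prime, each $q^2$ is at most $n/2$. Then \eqref{nonmax} gives $|E|\le1/2+o(1)$. If $n=q^2$, then $a_n=0$ and $a_q=t-1\le n$. Hence $w_q=o(1)$, and \eqref{error} gives $E=o(1)$. In both cases $\langle F,s_\la\rangle>0$.

Suppose now that $r\in D_n$, and that $\la$ is not a test partition. Since $E=o(1)$, we may assume $a_r\theta_r(\la)<0$. By Lemma~\ref{lemchar} (iii), $\nu$ is then a hook $(r-b,1^b)$. If $r=4$, we have $b=1$ or $b=2$, and $f^\nu=3$. If $r$ is an odd prime $q$, then $b$ is odd and $3\le b\le q-4$. So $q\ge7$ and
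\[f^\nu=\binom{q-1}{b}\ge\binom{q-1}{3}\ge3(q-1).\]
In both cases Lemma~\ref{lemdim} (i) and \eqref{bound} yield
\[\frac{|a_r\,\theta_r(\la)|}{f^\la}\le(1+o(1))\,\frac{w_r}{f^\nu}\le\frac13+o(1),\]
and again $\langle F,s_\la\rangle>0$.

\smallskip
\noindent\textit{Step 4.} Let $r>n^{2/3}$. If $D_n$ is empty, all $|a_d|$ are at most $1$. Otherwise, for $\delta\in D_n$, Step 2 gives $2^u\le|a_\delta|\le2\delta\,n^{\delta-1}$. Hence $u=O(\sqrt n\log n)$, and $|a_d|\le n^u$. In both cases \eqref{FL} implies
\[\sum_{\begin{subarray}{c}d\mid n\\ d\ge2\end{subarray}}|a_d\,\chi^\la(d^{n/d})|\le\exp\big(O(\sqrt n\,\log^2n)\big)\,\sqrt{f^\la}.\]
Since $\la$ has depth $r$, Lemma~\ref{lemdim} (ii) gives $\sqrt{f^\la}\ge2^{n^{2/3}/4}$. So the sum is less than $f^\la$, and $\langle F,s_\la\rangle>0$. This establishes the existence of $n_0$.

\smallskip
For the last assertion we fix $n<n_0$. If $D_n$ is empty, by (D2) the function $R_{n,u}$ is $R_{n,1}$ or $R_{n,2}$. It is Schur positive by~\cite{SS} and Theorem~\ref{conj}. Otherwise let $\delta$ be the least element of $D_n$, and let $\la$ be the test partition chosen in Step 2 for $F=R_{n,u}$. If the test coefficients are nonnegative, \eqref{coef} and (D2) give
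\[\varphi(\delta)^u\,\frac n\delta\le f^\la+n+\sum_{\begin{subarray}{c}d\mid n\\ 2\le d<\delta\end{subarray}}|\theta_d(\la)|.\]
The right-hand side is bounded independently of $u$, so only finitely many values of $u$ pass the test.
\end{proof}

As an illustration, let $n=9k$, where $k$ is a product of $l\ge1$ distinct primes greater than $3$. For $u$ even, Theorem~\ref{even} shows that $R_{n,u}$ is Schur positive if and only if
\[2^l\,(2^u+1)\le n.\]
For $u$ odd we have $T_{n,u}=0$ and $\omega R_{n,u}=R_{n,u}$. Up to conjugation the only test partition left is $(n-3,2,1)$, and \eqref{coef} gives
\[\langle R_{n,u},s_{(n-3,2,1)}\rangle=\frac n3\,\big((n-2)(n-4)-2^u\big).\]
So for $n\ge n_0$ and $u$ odd, $R_{n,u}$ is Schur positive if and only if
\[2^u\le(n-2)(n-4).\]

\section{Final remarks}

Theorems~\ref{even} and~\ref{conj} hold in every degree. On the other hand we have not computed the constant $n_0$ of Theorem~\ref{all}. Thus finitely many pairs $(n,u)$ are left undecided, all of them with $u$ odd and $u\ge3$. We do not know whether the test partitions are sufficient for these pairs as well.

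Since $R_{n,2}$ is an integer combination of products of power sums, its Schur coefficients are integers. By Theorem~\ref{conj} it is therefore the characteristic of a representation of $S_n$, of dimension $n!$. The weights in Theorem~\ref{groups} are only rational, and that theorem does not cover $n=32$. We leave open the problem of constructing this representation in a natural way.

\end{document}
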